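# Bulk universality and recurrence coefficients for discrete orthogonal polynomials without analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that discrete orthogonal polynomials have a discrete sine kernel limit in the bulk if and only if $w(k-1)w(k+1)/w(k)^2\to1$ near the site in question. The only other hypothesis is a bound on $w(k+1)/w(k)$ in a window of length $\gg\sqrt n$, and this length is sharp. We deduce universality for all Lipschitz potentials, and a lattice analogue of the Freud–Rakhmanov–Remling theory of recurrence coefficients. We also prove the conjectures of Filipuk and Van Assche on hypergeometric weights, including the uniqueness of their discrete Painlevé solution.

## 1. Introduction

Let $w:\mathbb Z\to[0,\infty)$ have finite moments. Its orthonormal polynomials satisfy $xp_j=a_{j+1}p_{j+1}+b_jp_j+a_jp_{j-1}$. Put
$$\psi_j=\sqrt w\,p_j,\qquad K(x,y)=K_n(x,y)=\sum_{j<n}\psi_j(x)\psi_j(y),\qquad r_k=\sqrt{w(k+1)/w(k)}.$$
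The projection $K$ is the correlation kernel of the random $n$-point set $\xi\subset\mathbb Z$ with law
$$\mathbb P(\xi)=Z^{-1}\Delta(\xi)^2\prod_{k\in\xi}w(k),$$
where $\Delta$ is the Vandermonde product. The *discrete sine process* of density $\rho\in[0,1]$ has kernel $S_\rho(x-y)$, where $S_\rho(m)=\sin(\pi\rho m)/(\pi m)$ and $S_\rho(0)=\rho$. Convergence in law refers to $\{0,1\}^{\mathbb Z}$. We write $\mathbb N=\{0,1,2,\dots\}$.

### Previous results

Filipuk and Van Assche [FVA] derived discrete Painlevé equations for the recurrence coefficients of the hypergeometric weight and used them to conjecture the large-$n$ behaviour. This follows Freud's approach to exponential weights on the line.

On the line there is now an asymptotic theory that needs neither special equations nor analyticity. See Lubinsky–Mhaskar–Saff [LMS] and Remling [Re] for recurrence coefficients, and [PS, Lu, LL] for universality. Eichinger, Lukić and Woracek [ELW] found necessary and sufficient conditions for the continuous sine kernel limit of a fixed measure. These results do not cover the lattice regime, in which particles and nodes have comparable spacing.

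On the lattice, potential theory gives the macroscopic density for general weights [Ra, DS, KVA, J]. Finer macroscopic results for analytic weights are in [BGG, BoGG]. The best general results I know on local universality and recurrence coefficients are those of Baik, Kriecherbauer, McLaughlin and Miller [BKMM], extended to the infinite lattice by Bleher and Liechty [BL]. They assume a real-analytic potential and a generic equilibrium measure. Under those assumptions they also obtain error rates and edge scaling limits, which we do not consider.

### New results

In Theorems 1–4, $w$ and $n\ge1$ depend on a parameter $N\to\infty$. Consider two conditions at the site $0$.

* **(G)** For each fixed $k$, $w(k)>0$ for large $N$, and $w(k-1)w(k+1)/w(k)^2\to1$.
* **(W)** There are $C$ and $L=L_N$ such that $C^{-1}\le r_k/r_0\le C$ for $|k|\le L$, and $n(r_0+r_0^{-1})/L^2\to0$.

Nothing is assumed outside the window $[-L,L]$. If $\log r_0$ is bounded, the window need only satisfy $L\gg\sqrt n$.

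**Theorem 1.**

(a) If (G) and (W) hold, then $K(x,y)-S_{K(0,0)}(x-y)\to0$ for all $x,y\in\mathbb Z$.

(b) If $\xi$ converges in law to a discrete sine process of density $\rho\in(0,1)$, then (G) holds.

(c) For every $\varepsilon>0$ there are weights with $w\equiv1$ on $[-L,L]$, $L\to\infty$ and $n/L^2\to\varepsilon$, such that no limit point of $\xi$ is translation invariant.

Part (a) extends to unequally spaced nodes, including those of [BKMM].

**Theorem 2.** Let $(t_k)_{k\in\mathbb Z}$ be strictly increasing, with $t_k=T_N(k/N)$ for $|k|\le\delta N$. Suppose $T_N$ is bounded in $C^3[-\delta,\delta]$ and $T_N'\ge1/C$. Replace $\Delta(\xi)$ by $\prod_{i<j\in\xi}(t_j-t_i)$. If (G) holds, $n\le CN$, and $|\log r_k|\le C$ for $|k|\le\delta N$, then every limit point of $\xi$ is a discrete sine process.

To identify the density, we return to $\mathbb Z$ and use the usual scaling.

* **(V)** $I$ is a closed interval and $n/N\to\tau\in(0,|I|)$. The weight is $w(k)=e^{-NV_N(k/N)}$ for $k/N\in I$, and $0$ otherwise. The $V_N$ converge uniformly on compact subsets of $I$ to a continuous $V$. If $I$ is unbounded, then $V_N(t)/\log|t|\to\infty$ as $|t|\to\infty$, uniformly in $N$.

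We recall the constrained equilibrium problem [DS, KVA, J]. The functional
$$\mathcal I(\rho)=\int V\rho-\iint\log|s-t|\,\rho(s)\rho(t)\,ds\,dt$$
has a unique minimizer $\rho$ subject to $0\le\rho\le1_I$ and $\int\rho=\tau$. It has compact support. For some constant $\ell$, the continuous function
$$\mathcal E(t)=V(t)-2\int\log|t-s|\,\rho(s)\,ds$$
satisfies $\mathcal E\le\ell$ on $\operatorname{supp}\rho$ and $\mathcal E\ge\ell$ on $\operatorname{supp}(1_I-\rho)$. Put $\Sigma=\{t\in I:\mathcal E(t)=\ell\}$.

* **(R)** On an open set $U\subset I$, the functions $t\mapsto\log r_{\lfloor Nt\rfloor}$ are locally uniformly bounded and converge almost everywhere.

Condition (R) holds if $V_N=V$ is locally Lipschitz on $U$. Conditions (V) and (R) also hold, with $U=(0,\infty)$, for any fixed positive weight on $\mathbb N$ with $w(k+1)/w(k)\to c\in(0,1)$.

**Theorem 3.** Assume (V), and fix $x,y\in\mathbb Z$.

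(a) Under (R), $K(\lfloor Nt\rfloor+x,\lfloor Nt\rfloor+y)\to S_{\rho(t)}(x-y)$ in $L^1_{\rm loc}(U)$.

(b) Let $k_N/N\to t_0\in\operatorname{int}I$. Suppose $\log r_{k_N}$ is bounded and
$$|\log r_k-\log r_{k_N}|\le\omega(|k-k_N|/N)\qquad(|k-k_N|\le\delta N),$$
where $\omega$ is bounded and nondecreasing and $\int_0^1\omega(s)\,ds/s<\infty$. Then the Poisson integral of $\rho$ has a vertical limit $\rho(t_0)$ at $t_0$, and
$$K(k_N+x,k_N+y)\to S_{\rho(t_0)}(x-y).$$

A *right limit* is a two-sided Jacobi matrix $J$ with entries $\lim a_{n+j}/N$ and $\lim b_{n+j}/N$, $j\in\mathbb Z$, taken along a subsequence. Write $a=\lim a_n/N$. Let $m_+$ and $m_-$ be the Weyl functions of the restrictions of $J$ to $j\ge0$ and $j\le-1$. The matrix $J$ is *reflectionless* on a set if $a^2m_+(t+i0)\overline{m_-(t+i0)}=1$ almost everywhere on it.

**Theorem 4.** Assume (V) and (R), and suppose $\mathcal B=\{t\in U:0<\rho(t)<1\}$ has positive measure.

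(a) Every right limit has positive off-diagonal entries, has spectrum in $\Sigma$, and is reflectionless on $\mathcal B$.

(b) If $\Sigma=[b_*-2a_*,b_*+2a_*]$ and $|\Sigma\setminus\mathcal B|=0$, then $a_n/N\to a_*$ and $b_n/N\to b_*$.

Finally, take the weight of [FVA],
$$w(k)=\frac{(\alpha)_k(\beta)_k}{(\gamma)_k\,k!}c^k\quad(k\in\mathbb N),\qquad\alpha,\beta,\gamma>0,\quad0<c<1.$$
With $B_n=\sum_{j<n}b_j$, their variables $x_n,y_n$ are defined by
$$b_n=x_n+\frac{n+(n+\alpha+\beta)c-\gamma}{1-c},\qquad \frac{1-c}{c}a_n^2=y_n+B_n+n(\alpha+\beta)+\binom n2. \tag{1}$$
They solve the discrete Painlevé system [FVA, (3.13)–(3.14)] with $y_0=0$. Denote their initial value $x_0$ by $x_0^*(\alpha,\beta,\gamma,c)$.

For a general initial value $x_0$, still with $y_0=0$, the solution consists of rational functions of $x_0$ (see §6). Call $x_0\in\mathbb C$ *admissible* if it is a pole of none of them. Parts (a) and (b) below were conjectured in [FVA, §6], and (c) answers the question asked there. Dominici [D] derived large-$n$ expansions for weights of this kind. I know of no earlier proof of the uniqueness statements or of (c).

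**Theorem 5.**

(a) For $x_0=x_0^*$ we have $x_n\to\gamma$ and $y_n+n\gamma\to(\gamma-\alpha)(\gamma-\beta)$. No other admissible $x_0$ gives $x_n\to\gamma$.

(b) Let $\gamma<2$ and $\alpha,\beta>\gamma-1$. For $x_0=x_0^*(\alpha-\gamma+1,\beta-\gamma+1,2-\gamma,c)+\gamma-1$ we have $x_n\to1$ and $y_n+n\to(1-\alpha)(1-\beta)$. No other admissible $x_0$ gives $x_n\to1$.

(c) If $x_0$ is admissible and $x_n\to\lambda\in\mathbb C$, then $1-\lambda\in\mathbb N$ or $\gamma-\lambda\in\mathbb N$. So no initial value gives the limit $\alpha$ unless $\alpha=1$ or $\gamma-\alpha\in\mathbb N$, and likewise for $\beta$.

**Method.** For classical weights, $K$ commutes with a difference operator. Borodin and Olshanski [BO] used this to compute local limits. We show that for a general weight $K$ almost commutes, locally, with the free difference operator. The key fact is that a polynomial with integer zeros cannot have opposite signs at consecutive integers. The function $\Phi$ in §4 is a version of the Nekrasov observable of [BGG] with frozen coefficients.

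## 2. Proof of Theorem 1

### Two inequalities valid for every weight

Let $H(x,y)=\sum_{j<n}p_j(x)p_j(y)$. For fixed $x,y\in\mathbb Z$ put
$$g_k=H(k,k+1),\qquad M_k=H(x,k)H(y,k+1)-H(x,k+1)H(y,k).$$
For a finite set $\zeta\subset\mathbb Z$, let $q_\zeta(z)=\prod_{j\in\zeta}(z-j)$ and $W(\zeta)=Z^{-1}\Delta(\zeta)^2\prod_{j\in\zeta}w(j)$.

We have $\det[H(x_i,y_j)]_{i,j\le n}=Z^{-1}\Delta(x)\Delta(y)$. Summing out variables with the reproducing property gives the standard formulas
$$g_k=\sum_{|\zeta|=n-1}W(\zeta)\,q_\zeta(k)q_\zeta(k+1), \tag{2}$$
$$M_k=(y-x)\sum_{|\zeta|=n-2}W(\zeta)\,q_\zeta(x)q_\zeta(y)\,q_\zeta(k)q_\zeta(k+1). \tag{3}$$

**Lemma 6.** We have $g_k\ge0$ and $\sum_kg_kw(k)=\sum_kg_kw(k+1)=n$. If $\{k,k+1\}\cap\{x,y\}=\emptyset$, then
$$\sqrt{w(x)w(y)}\,|M_k|\le\frac{|x-y|}{2}\left(\frac{g_k}{(k-x)(k+1-x)}+\frac{g_k}{(k-y)(k+1-y)}\right).$$

*Proof.* For integers $j,k$ we have $(k-j)(k+1-j)\ge0$. So $q_\zeta(k)q_\zeta(k+1)\ge0$, and every term of (2) is nonnegative. The two sums equal $n$ because $p_j(z\pm1)-p_j(z)$ is orthogonal to $p_j$.

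In (3), use
$$2\sqrt{w(x)w(y)}\,|q_\zeta(x)q_\zeta(y)|\le w(x)q_\zeta(x)^2+w(y)q_\zeta(y)^2.$$
The quantity $W(\zeta)w(x)q_\zeta(x)^2$ vanishes if $x\in\zeta$. Otherwise it equals $W(\zeta')$, where $\zeta'=\zeta\cup\{x\}$, and then
$$q_\zeta(k)q_\zeta(k+1)=\frac{q_{\zeta'}(k)q_{\zeta'}(k+1)}{(k-x)(k+1-x)}.$$
The resulting sum over $\zeta'\ni x$ is part of the nonnegative sum (2). The same applies to $y$. ∎

The second inequality is a form of the familiar variance bound for resolvents (compare [PS]).

**Lemma 7.** For $\eta>0$ and $f(x)=i\eta/(i\eta-x)$,
$$\sum_{x,y}|f(x)-f(y)|^2K(x,y)^2\le2.$$

*Proof.* The sum is
$$\|[f,K]\|_{HS}^2=\|(1-K)fK\|_{HS}^2+\|(1-K)\bar fK\|_{HS}^2.$$
Both operators on the right have norm at most $1$. They have rank at most $1$, because $(p(x)-p(z))/(x-z)$ is a polynomial of lower degree than $p$. ∎

### Proof of (a)

Pass to a subsequence along which $K\to K_\infty$ entrywise. Then $K_\infty$ is real and symmetric, and $0\le K_\infty\le1$ as an operator. It suffices to show that $K_\infty$ is a discrete sine kernel.

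*Step 1: a wave equation.* Apply the reproducing property to the polynomials $H(\cdot\pm1,y)$ and $H(x,\cdot\pm1)$. This gives
$$H(x+1,y)-H(x,y+1)=\sum_kM_kw(k),$$
$$H(x-1,y)-H(x,y-1)=-\sum_kM_kw(k+1).$$
Put $\sigma_k=r_0^{-1}w(k+1)-r_0w(k)$ and $e_k=\sigma_kg_k$. Combining the two identities,
$$\frac{r_0}{r_x}K(x+1,y)+\frac{r_{x-1}}{r_0}K(x-1,y)-\frac{r_0}{r_y}K(x,y+1)-\frac{r_{y-1}}{r_0}K(x,y-1)=-\sqrt{w(x)w(y)}\sum_k\sigma_kM_k. \tag{4}$$
By Lemma 6 and the definition of $e_k$,
$$\sum_k|e_k|\le n(r_0+r_0^{-1}),\qquad e_k=\Big(\frac{r_k}{r_0}-\frac{r_0}{r_k}\Big)K(k,k+1)\quad(|k|\le L). \tag{5}$$

Condition (G) says that $r_k/r_0\to1$ for each fixed $k$. Hence $\sum_k|e_k|/(1+k^2)\to0$: use dominated convergence for $|k|\le L$, and the first bound in (5) with (W) for $|k|>L$.

On the right of (4), at most four terms have $\{k,k+1\}\cap\{x,y\}\ne\emptyset$. Each is $r_k/r_0-r_0/r_k$ times a minor of $K$, up to sign, so it tends to $0$. By Lemma 6 the other terms total at most $C_{x,y}\sum_k|e_k|/(1+k^2)$. Therefore
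$$K_\infty(x+1,y)+K_\infty(x-1,y)=K_\infty(x,y+1)+K_\infty(x,y-1).$$
Equivalently, $K_\infty(x+1,y+1)-K_\infty(x,y)=d(x+y)$ for some function $d$.

*Step 2: $K_\infty$ is a Toeplitz matrix.* Let $\eta$ be a large integer. For $\eta\le x\le2\eta$ and $y\le0$,
$$|f(x)-f(y)|^2=\frac{\eta^2(x-y)^2}{(x^2+\eta^2)(y^2+\eta^2)}\ge\frac15.$$
By Lemma 7, the sum of $K_\infty(x,y)^2$ over this region is at most $10$. Summing along the antidiagonal $x+y=s$ gives $\eta\,d(s)^2\le40$. Thus $d=0$ and $K_\infty(x,y)=\kappa(x-y)$. The symbol $\varphi(\theta)=\sum_m\kappa(m)e^{im\theta}$ satisfies $0\le\varphi\le1$.

*Step 3: $K_\infty$ is a projection.* Put
$$\delta_0=\kappa(0)-\sum_m\kappa(m)^2=\frac1{2\pi}\int\varphi(1-\varphi)\ge0.$$
Since $\sum_yK(x,y)^2=K(x,x)$, we have $\lim_N\sum_{|y|>R}K(x,y)^2\ge\delta_0$ for all $x$ and $R$. As $f$ vanishes at infinity, Lemma 7 gives $\delta_0\sum_x|f(x)|^2\le2$. Letting $\eta\to\infty$ shows that $\delta_0=0$. So $\varphi\in\{0,1\}$ almost everywhere.

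*Step 4: identification.* By the Christoffel–Darboux formula, $(x-y)K(x,y)$ has the form $u(x)v(y)-v(x)u(y)$. It therefore satisfies the Plücker relation, and so does its limit. For $D_m=m\kappa(m)$, the relations at the points $(m,1,0,-1)$ and $(m+1,m,1,0)$ read
$$D_1(D_{m+1}+D_{m-1})=D_2D_m,\qquad D_m^2=D_1^2+D_{m+1}D_{m-1}.$$
Also $D_1\ge0$, because $g_0\ge0$.

If $D_1=0$, the second relation gives $D_m=0$ for all $m$, by induction. Then $\varphi$ is constant, so $\kappa=S_0$ or $\kappa=S_1$.

If $D_1>0$, the first relation gives $D_m=D_1U_{m-1}(t)$, where $t=D_2/(2D_1)$ and $U_j$ is the Chebyshev polynomial of the second kind. Since $\kappa\in\ell^2$, we must have $|t|<1$. Write $t=\cos\pi\rho$ with $0<\rho<1$. Then $\kappa(m)=AS_\rho(m)$ for $m\ne0$, with $A>0$, so $\varphi=A1_{[-\pi\rho,\pi\rho]}+\text{const}$. By Step 3, $A=1$ and the constant is $0$. ∎

### Proof of (b)

Fix $l\ge k+2$. Let $E_1$ be the event that $k,l+1\in\xi$ and $k+1,l\notin\xi$. Let $E_2$ be the event with these two pairs exchanged. Moving the two particles gives
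$$\mathbb P(E_2)=(r_k/r_l)^2\,\mathbb E[1_{E_1}\Lambda],$$
$$\Lambda(\xi)=\Big(\frac{l-k-1}{l-k+1}\Big)^2\prod_{j\in\xi\setminus\{k,k+1,l,l+1\}}\Big(\frac{(k+1-j)(l-j)}{(k-j)(l+1-j)}\Big)^2.$$
The factors are $1+O(j^{-2})$, so $\Lambda$ is continuous and positive on $\{0,1\}^{\mathbb Z}$.

Finite sections of $S_\rho$ have spectrum in $(0,1)$, so the sine process gives positive probability to every cylinder set. It follows that $w$ is eventually positive at each site, and that $r_k/r_l$ tends to a limit depending only on $\rho,k,l$. To see that this limit is $1$, it suffices to obtain the same sine process from one sequence of locally constant weights.

Take $w=1_{[-N,N]}$. Part (a) applies to every choice of $1\le n\le2N+1$. As $n$ runs over this range, $K_n(0,0)$ increases from $1/(2N+1)$ to $1$. Its increments tend to $0$ uniformly. Otherwise some $S_{\rho''}-S_{\rho'}$ with $\rho''>\rho'$, which has infinite rank, would be a limit of the rank-one matrices $K_{n+1}-K_n$. So we can choose $n$ with $K_n(0,0)\to\rho$.

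Thus $r_k/r_l\to1$ whenever $l\ge k+2$, which implies (G). ∎

### Proof of (c)

Let $m=\lceil\varepsilon L^2\rceil$ and $n=m+L+1$. Put $w=1$ on $[-L,L]$, $w=M$ on $[L+1,L+m]$, and $w=0$ elsewhere.

As $M\to\infty$, the second interval becomes fully occupied. The other $L+1$ particles then form the ensemble on $[-L,L]$ with weight $v(x)=\prod_{j=1}^m(L+j-x)^2$. Here $v(x+1)/v(x)\le q:=(2L/m)^2$.

Write these particles as $\lambda_i+1-i$, where $\lambda$ is a partition. The Weyl dimension formula and the Cauchy identity give
$$\frac1{\mathbb P(\lambda=\emptyset)}\le\sum_\lambda s_\lambda(1^{L+1})^2q^{|\lambda|}=(1-q)^{-(L+1)^2}\to e^{4/\varepsilon^2}.$$
If $M$ grows fast enough with $L$, every limit point of $\xi$ therefore has an atom at $\{0,-1,-2,\dots\}$. A translation-invariant probability measure has no such atom. ∎

## 3. Proof of Theorem 2

Let $L=\lfloor N^{3/5}\rfloor$ and
$$h(s,t)=\log\frac{T_N(s)-T_N(t)}{s-t}.$$
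The first and second derivatives of $h$ are bounded. Put $h_{ij}=h(i/N,j/N)$ and
$$c_{pq}=h_{pq}-h_{p-1,q}-h_{p,q-1}+h_{p-1,q-1}=O(N^{-2}).$$
For $-L<p\le L$ let $X_p=|\xi\cap[p,L]|$, and set
$$Q=\sum_{p,q}c_{pq}(X_p-\mathbb EX_p)(X_q-\mathbb EX_q).$$

The process $\xi$ is determinantal with a symmetric kernel. So $X_p$ is distributed as a sum of at most $2L$ independent Bernoulli variables [HKPV]. The inequalities of Cauchy–Schwarz, Jensen and Hoeffding give
$$\mathbb Ee^{|Q|}\le\max_p\mathbb E\exp\big(CL^2N^{-2}(X_p-\mathbb EX_p)^2\big)\to1,$$
since $L^3/N^2\to0$. Hence the probability measure $\mathbb P'\propto e^{-Q}\mathbb P$ has the same limit points as $\mathbb P$.

Condition $\mathbb P'$ on the particles outside $[-L,L]$, and let $n'\le2L+1$ be the number inside. Summing over the inside particles,
$$\sum_{i,j}h_{ij}=\sum_{p,q}c_{pq}X_pX_q+2n'\sum_ih_{i,-L}+\text{const}.$$
The factor $e^{-Q}$ cancels the quadratic term. So the inside particles form an ensemble with the ordinary Vandermonde factor and weight $we^{v+2u}$, where
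$$v(i)=2n'h_{i,-L}-h_{ii}+2\sum_{p\le i}\sum_qc_{pq}\mathbb EX_q,\qquad u(s)=\sum_{j\in\xi,\ |j|>L}\log|T_N(s/N)-t_j|.$$

The increments of $v$ are $O(L/N)$. Now let $|s|\le L/2$. A term of $u$ with $|j|\le\delta N$ equals $\log|s-j|+h(s/N,j/N)-\log N$. The other terms have first and second derivatives $O(N^{-1})$ and $O(N^{-2})$. The sums of $1/(s-j)$ over $j>L$ and over $j<-L$ have opposite signs. Hence
$$|u'(s)|\le\log(N/L)+C,\qquad|u''(s)|\le C/L.$$

The new weight therefore satisfies (G). Its ratios $\tilde r_k/\tilde r_0$ are bounded above and below for $|k|\le L/3$, and $n'(\tilde r_0+\tilde r_0^{-1})\le CN=o(L^2)$. These bounds are uniform in the conditioning.

By Theorem 1(a), every limit point of $\xi$ is a mixture of sine processes with a random density $\rho$. The number of particles in $m$ consecutive sites then has variance at least $m^2\operatorname{Var}\rho$. Under $\mathbb P$ this variance is at most $m$. Hence $\rho$ is deterministic. ∎

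## 4. Proof of Theorem 3

The following macroscopic facts are standard (compare [J]). We include the proof in the form we need. Write $\mu_\xi=N^{-1}\sum_{j\in\xi}\delta_{j/N}$.

**Lemma 8.** Assume (V), and fix $\tau'\in(\tau,|I|)$. If $A$ is large enough, the following hold for large $N$.

(i) $\psi_j(k)^2\le(1+|k|/N)^{-N}$ for $|k|\ge AN$ and $j\le\tau'N$.

(ii) Let $\mathcal U$ be a weak neighbourhood of $\rho\,dt$. Outside an event of probability exponentially small in $N$, we have $\xi\subset[-AN,AN]$ and $\mu_\xi\in\mathcal U$.

(iii) For each $\delta>0$, $\psi_n(k)^2$ is exponentially small, uniformly over $k\in NI$ with $|k|\le AN$ and $|\mathcal E(k/N)-\ell|\ge\delta$.

*Proof.* (i) Choose $\lfloor\tau'N\rfloor+1$ consecutive integers $k'$ with $k'/N$ in a fixed compact subset of $I$. At these points $|p_j(k')|\le w(k')^{-1/2}\le e^{CN}$. Lagrange interpolation gives $|p_j(k)|\le(C(1+|k|/N))^{CN}$ for all $k$. Now use the growth of $V_N$.

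(ii) Confinement follows from (i). Suppose confined configurations satisfy $\mu_\xi\to\tilde\rho\,dt$. Every weak limit has this form, with $0\le\tilde\rho\le1_I$. Uniformly in $|k|\le AN$,
$$\frac1N\sum_{j\in\xi\setminus\{k\}}\log\frac{|k-j|}N=\int\log|k/N-s|\,\tilde\rho(s)\,ds+o(1), \tag{6}$$
because the terms with $|k-j|\le\varepsilon N$ contribute $O(\varepsilon\log(1/\varepsilon))$. Thus
$$Z\,\mathbb P(\xi)=N^{n(n-1)}\exp\big(-N^2\mathcal I(\tilde\rho)+o(N^2)\big).$$
There are only $e^{O(N)}$ confined configurations, and the unique minimizer $\rho$ is a limit of configurations. So (ii) follows by compactness.

(iii) Since $I$ is connected, the supports of $\rho$ and $1_I-\rho$ meet, and $\mathcal E=\ell$ where they do. For small $\mathcal U$, every configuration as in (ii) therefore has both a hole and a particle at sites where $|\mathcal E-\ell|<\delta/4$.

Suppose $\mathcal E(k/N)\ge\ell+\delta$ and $k\in\xi$. By (6), for small $\mathcal U$, moving this particle to such a hole multiplies the probability by at least $e^{\delta N/2}$. This map is $O(N)$-to-one, so $K_n(k,k)$ is exponentially small. The same holds for $K_{n+1}(k,k)$, which is at least $\psi_n(k)^2$.

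If $\mathcal E(k/N)\le\ell-\delta$ and $k\notin\xi$, move a particle to $k$ instead, and use $\psi_n(k)^2\le1-K_n(k,k)$. ∎

For $\operatorname{Im}z>0$ put
$$Y(z)=\sum_{j\in\xi}\int_0^1\frac{ds}{z+s-j},\qquad F^\pm(z)=\mathbb Ee^{\pm Y(z)}.$$
Then $e^{Y(z)}=q_\xi(z+1)/q_\xi(z)$. Partial fractions and (2) give
$$F^+(z)=1+\sum_k\frac{g_kw(k)}{z-k},\qquad F^-(z)=1-\sum_k\frac{g_kw(k+1)}{z-k}. \tag{7}$$

### Proof of (a)

We may pass to subsequences. Let $u_N(t)=K(\lfloor Nt\rfloor,\lfloor Nt\rfloor)$ and $r(t)=\lim r_{\lfloor Nt\rfloor}$.

By (R), $r_{\lfloor Nt\rfloor+j}\to r(t)$ in $L^1_{\rm loc}(U)$ for each $j$. Along a subsequence, (G) and (W) therefore hold at the site $\lfloor Nt\rfloor$ for almost every $t\in U$. By Theorem 1(a), it remains to prove that $u_N\to\rho$ locally in measure. Lemma 8 gives weak convergence.

Let $G(z)=\int\rho(s)(z-s)^{-1}ds$. By Lemma 8, $F^\pm(Nz)\to e^{\pm G(z)}$. By (7), the positive measures
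$$N^{-1}\sum_kg_kw(k)\,\delta_{k/N}\qquad\text{and}\qquad N^{-1}\sum_kg_kw(k+1)\,\delta_{k/N}$$
converge vaguely. By Stieltjes inversion, the absolutely continuous parts of their limits have densities
$$\pi^{-1}e^{\pm\operatorname{Re}G(t+i0)}\sin\pi\rho(t).$$

On the other hand, $g_kw(k)=K(k,k+1)/r_k$ and $g_kw(k+1)=K(k,k+1)r_k$. Let $v$ be a weak-$*$ limit of $\sin\pi u_N$. By Theorem 1(a), the two densities equal $v/(\pi r)$ and $vr/\pi$ on $U$. Multiplying them gives $v=\sin\pi\rho$. Consequently
$$\sin\pi\rho+\pi(u_N-\rho)\cos\pi\rho-\sin\pi u_N$$
tends weakly to $0$ on $U$. By strict concavity, this function is nonnegative, and it is bounded away from $0$ where $|u_N-\rho|\ge\varepsilon$. Hence $u_N\to\rho$ locally in measure. ∎

### Proof of (b)

Translate the lattice so that $k_N=0$. Conditions (G) and (W) hold. By (7),
$$\Phi(z):=r_0F^+(z)+r_0^{-1}F^-(z)=r_0+r_0^{-1}-\sum_k\frac{e_k}{z-k},$$
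and $e_0=0$. For $1\le\eta\le\varepsilon N$, (5) gives
$$|\Phi(i\eta)-\Phi(i\varepsilon N)|\le\sum_{k\ne0}|e_k|\min\Big(\frac1{|k|},\frac{\varepsilon N}{k^2}\Big)\le C\int_0^{2\delta}\omega(s)\min\Big(\frac1s,\frac\varepsilon{s^2}\Big)ds+C\varepsilon. \tag{8}$$
Call the right side $\Xi(\varepsilon)$. It is independent of $N$ and tends to $0$ with $\varepsilon$. Also $|\Phi(i\varepsilon N)|\le C(1+1/\varepsilon)$.

Next we recover the density from $\Phi$. For a real function $f$ with $|f|\le2$,
$$\operatorname{Var}\sum_{j\in\xi}f(j)\le\|f\|_2^2,$$
$$\mathbb E\exp\sum_{j\in\xi}f(j)=\det\big(1+K(e^f-1)K\big)\le\exp\Big(\mathbb E\sum_{j\in\xi}f(j)+C\|f\|_2^2\Big).$$
The summand in $Y(i\eta)$ has squared $\ell^2$ norm $O(1/\eta)$. These two bounds and Cauchy–Schwarz give
$$F^\pm(i\eta)=e^{\pm\mathbb EY(i\eta)}\big(1+O(\eta^{-1/2})\big).$$
Moreover $\operatorname{Im}\mathbb EY(i\eta)=-\pi\theta(\eta)$, where
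$$\theta(\eta)=\frac1\pi\sum_jK(j,j)\int_0^1\frac{\eta\,ds}{(s-j)^2+\eta^2}\in[0,1].$$
The function $\chi(\zeta)=(|\zeta+2|-|\zeta-2|)/4$ is $1$-Lipschitz and satisfies $\chi(v+1/v)=\cos\arg v$. Taking $v=r_0e^{\mathbb EY(i\eta)}$, we obtain for large $\eta$
$$\chi(\Phi(i\eta))=\cos\pi\theta(\eta)+O\big((1+|\Phi(i\eta)|)\,\eta^{-1/2}\big). \tag{9}$$

Suppose $K(0,0)\to\rho_*$ along a subsequence. For fixed $\eta$, Theorem 1(a) gives $\theta(\eta)\to\rho_*$. By Lemma 8, $\theta(\varepsilon N)$ tends to the Poisson integral $\rho_\varepsilon$ of $\rho$ at $t_0+i\varepsilon$. Let $N\to\infty$ and then $\eta\to\infty$ in (8) and (9). This gives
$$|\cos\pi\rho_*-\cos\pi\rho_\varepsilon|\le\Xi(\varepsilon).$$
Thus $\lim_{\varepsilon\to0}\rho_\varepsilon$ exists and equals every limit point of $K(0,0)$. Theorem 1(a) completes the proof. ∎

## 5. Proof of Theorem 4

By Lemma 8(i), the coefficients $a_{n+j}/N$ and $b_{n+j}/N$ are eventually bounded by a constant independent of $j$. Fix a right limit $J$, and put $\Psi(k)=(\psi_n(k),\psi_{n-1}(k))^T$.

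The matrix measures $\sum_k\Psi(k)\Psi(k)^T\delta_{k/N}$ converge, weakly and in moments, to the spectral measure $\Omega$ of $J$ at the sites $0,-1$. By Lemma 8, $\operatorname{supp}\Omega\subset\Sigma$.

We claim that for every continuous, compactly supported, real positive semidefinite $2\times2$ matrix function $M$,
$$a\int\operatorname{tr}(M\,d\Omega)\ge\frac1\pi\int_{\mathcal B}\sqrt{\det M(t)}\,dt. \tag{10}$$

Fix $m$, and let $\Gamma_k=m^{-1}\sum_{i=0}^{m-1}\Psi(k+i)\Psi(k+i)^T$. The Christoffel–Darboux formula says that $a_n\det(\Psi(x),\Psi(y))=(x-y)K(x,y)$. By Cauchy–Binet,
$$a_n^2\det\Gamma_k=\frac1{m^2}\sum_{0\le i<j<m}(i-j)^2K(k+i,k+j)^2.$$
Take $k=\lfloor Nt\rfloor$. By Theorem 3(a), this converges locally in measure on $U$ to
$$\frac1{\pi^2m^2}\sum_{0\le i<j<m}\sin^2\big(\pi\rho(t)(i-j)\big).$$
On $\mathcal B$, the last expression tends to $1/(4\pi^2)$ as $m\to\infty$.

For fixed $m$, the left side of (10) is the limit of $(a_n/N)\sum_k\operatorname{tr}(M(k/N)\Gamma_k)$. Apply $\operatorname{tr}(M\Gamma)\ge2\sqrt{\det M\det\Gamma}$ and Fatou's lemma, first in $N$ and then in $m$. This proves (10).

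**Proof of (a).** By (10), $a>0$. Replacing $n$ by $n+j$ shows that all off-diagonal entries of $J$ are positive. So the sites $0,-1$ are cyclic, and the spectrum of $J$ is $\operatorname{supp}\Omega\subset\Sigma$.

In (10) take $M=fM_0$, with $f\ge0$ scalar and $M_0$ in a countable dense set of positive matrices of determinant $1$. Then $a\operatorname{tr}(M_0\Omega')\ge1/\pi$ almost everywhere on $\mathcal B$. Minimizing over $M_0$ gives $4\pi^2a^2\det\Omega'\ge1$ there.

The Schur complement formula gives
$$\int\frac{d\Omega(t)}{t-z}=\begin{pmatrix}1/m_+(z)&a\\a&1/m_-(z)\end{pmatrix}^{-1}.$$
Taking imaginary parts at $z=t+i0$, we find that almost everywhere
$$4\pi^2a^2\det\Omega'=\frac{4a^2\operatorname{Im}m_+\operatorname{Im}m_-}{|1-a^2m_+m_-|^2}=1-\frac{|1-a^2m_+\overline{m_-}|^2}{|1-a^2m_+m_-|^2}.$$
Hence $a^2m_+\overline{m_-}=1$ almost everywhere on $\mathcal B$. ∎

**Proof of (b).** Put $s=(t-b_*)/(2a_*)$. For continuous real $f$ and small real $\varepsilon$, take in (10) a function that on $\Sigma$ equals
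$$M=\begin{pmatrix}1+\varepsilon f(s)(1-s^2)&-s\\-s&1\end{pmatrix},\qquad\det M=(1-s^2)(1+\varepsilon f(s)).$$
The total mass of $\Omega$ is the identity matrix, and $\int t\,d\Omega_{12}=a$. So at $\varepsilon=0$, (10) reads $a(2-a/a_*)\ge a_*$. This forces $a=a_*$, with equality in (10).

The derivatives of the two sides at $\varepsilon=0$ must then agree:
$$\int f(s)(1-s^2)\,d\Omega_{11}=\frac1\pi\int_{-1}^1f(s)\sqrt{1-s^2}\,ds.$$
Since $\Omega_{11}$ is a probability measure, it is the arcsine law on $\Sigma$. Its mean is $\lim b_n/N$, which therefore equals $b_*$. This holds for every right limit, so the full sequences converge. ∎

## 6. Proof of Theorem 5

### Step 1: the special solution

Normalize $w$ to have mass $1$. Put $\vartheta=\alpha+\beta-\gamma$ and $\nu=(\gamma-\alpha)(\gamma-\beta)$. Then
$$(k+1)w(k+1)=c\Big(k+\vartheta+\frac\nu{k+\gamma}\Big)w(k).$$
Multiply by $p_n(k)p_n(k+1)$, or by $p_{n-1}(k)p_n(k+1)$, and sum over $k$. Comparing leading coefficients gives
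$$\langle xp_n(x-1),p_n\rangle=b_n-n,\qquad\langle(x+\vartheta)p_n(x+1),p_n\rangle=b_n+n+\vartheta,$$
$$\langle xp_{n-1}(x-1),p_n\rangle=a_n,\qquad a_n\langle(x+\vartheta)p_n(x+1),p_{n-1}\rangle=a_n^2+B_n+n\vartheta+\tbinom n2.$$
In view of (1), the two summed identities become
$$x_n-\gamma=\frac{c\nu}{1-c}\sum_k\frac{\psi_n(k)\psi_n(k+1)}{r_k(k+\gamma)},\qquad y_n+n\gamma=\nu a_n\sum_k\frac{p_n(k+1)p_{n-1}(k)w(k)}{k+\gamma}. \tag{11}$$
The $\psi_n$ are orthonormal, so they tend to $0$ pointwise. Also $1/(r_k(k+\gamma))\to0$ as $k\to\infty$. Hence $x_n\to\gamma$. We return to $y_n$ in Step 4.

### Step 2: general initial values

Let $\phi_1(z)=(z+1)(z+\gamma)$ and $\phi_2(z)=c(z+\alpha)(z+\beta)$. Given $x_0$, define $b_0$ by (1). Since $c\ne1$, there is a unique linear functional $\mathcal L$ on polynomials such that
$$\mathcal L1=1,\qquad\mathcal Lx=b_0,\qquad\mathcal L[\phi_1(x-1)f(x-1)]=\mathcal L[\phi_2(x)f(x)]\quad\text{for all }f.$$
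For $x_0=x_0^*$ it is summation against $w$. So its Hankel determinants are nonzero polynomials in $x_0$. Its recurrence coefficients, and hence $x_n$ and $y_n$ defined by (1), are rational in $x_0$.

These rational functions satisfy the algebraic identities of [FVA, §3]. Indeed, those identities are rational in $(\alpha,\beta,\gamma,c,x_0)$ and hold on the graph of $x_0^*$, which satisfies no polynomial relation. To see the last point, remove factors $\alpha-1$, $\beta-1$, $\gamma-2$ from a supposed relation while specializing successively to $(\alpha,\beta,\gamma)=(1,1,2)$. There $b_0=-1-c/((1-c)\log(1-c))$, which is not algebraic in $c$.

In particular, any orbit of the Painlevé system with $y_0=0$ that is computed without division by zero is given by these rational functions.

Let $P_n$ be the monic orthogonal polynomials of $\mathcal L$, and put $h_n=a_1^2\cdots a_n^2$. The formal series $\hat m(z)=\mathcal L(z-x)^{-1}$ satisfies
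$$\phi_1(z)\hat m(z+1)-\phi_2(z)\hat m(z)=(1-c)(z+x_0).$$
Let $m_n$ be the $n$th convergent of its continued fraction, with denominator $P_n$. Then
$$m_{n+1}-m_n=\frac{h_n}{P_nP_{n+1}},\qquad P_n(\hat m-m_n)=h_nz^{-n-1}(1+B_{n+1}z^{-1}+\cdots).$$
Laguerre's classical argument now gives
$$(1-c)(z+x_0)-\phi_1(z)m_n(z+1)+\phi_2(z)m_n(z)=\frac{(1-c)h_n(z+x_n)}{P_n(z)P_n(z+1)}. \tag{12}$$
Indeed, the left side times $P_n(z)P_n(z+1)$ is a polynomial. Writing it in terms of $\hat m-m_n$ and expanding at infinity shows that it equals
$$h_n\big[z+\gamma+b_n-n-c(z+\alpha+\beta+b_n+n)\big]=(1-c)h_n(z+x_n).$$

Subtract (12) for $n+1$ from (12) for $n$, and cancel $h_n$:
$$\phi_1(z)\frac{P_n(z)}{P_{n+1}(z+1)}-\phi_2(z)\frac{P_n(z+1)}{P_{n+1}(z)}=(1-c)\Big[z+x_n-\frac{a_{n+1}^2(z+x_{n+1})P_n(z)P_n(z+1)}{P_{n+1}(z)P_{n+1}(z+1)}\Big]. \tag{13}$$
Both identities are rational in $x_0$, so they hold at every admissible $x_0$.

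### Step 3: consequences of convergence

Suppose $x_0$ is admissible and $x_n\to\lambda$. Equations (3.7) and (3.13) of [FVA] are
$$y_{n+1}+y_n=\frac{1-c}{c}\Big(\sum_{k\le n}x_k-b_nx_n\Big)+\alpha\beta-\frac\gamma c,$$
$$\prod_{j=n}^{n+1}\big(y_j-\alpha\beta+(\alpha+\beta+j)x_n-x_n^2\big)=\frac1c(x_n-1)(x_n-\alpha)(x_n-\beta)(x_n-\gamma).$$
The first gives $y_{n+1}=-y_n+O(n)$. The second then gives $y_n=O(n)$. By (1),
$$\frac{b_n}n\to\frac{1+c}{1-c},\qquad\frac{a_n^2}{n^2}\to\frac c{(1-c)^2}.$$

Since $1+c>2\sqrt c$, there is a left half-plane $\Pi$ on which $|z-b_n|\ge|a_n|+|a_{n+1}|+1$ for all $n$. Induction in the recurrence and in the continued fraction gives
$$|P_{n+1}/P_n|\ge|a_{n+1}|+1,\qquad|m_n|\le1\qquad\text{on }\Pi. \tag{14}$$

We use the Poincaré–Perron argument with a parameter. The Möbius maps taking $u_n=P_n/(nP_{n-1})$ to $u_{n+1}$ converge, uniformly for $z$ in any disc. The limit map has attracting fixed point $-1/(1-c)$ and repelling fixed point $-c/(1-c)$.

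From a large index on, backward iteration therefore produces one orbit, holomorphic in $z$, that tends to the repelling point. All other orbits tend to the attracting point, locally uniformly. By (14), $u_n$ is not the exceptional orbit for $z\in\Pi$. So there is a closed discrete set $\mathcal Z$ off which $u_n\to-1/(1-c)$ locally uniformly.

It follows that off $\mathcal Z$ the terms $h_n/(P_nP_{n+1})$ either vanish eventually or have successive ratios tending to $c$. Thus $m_n$ converges to a function $m$. The right side of (12) tends to $0$ in the same way, so
$$\phi_1(z)m(z+1)-\phi_2(z)m(z)=(1-c)(z+x_0),\qquad|m|\le1\text{ on }\Pi. \tag{15}$$

Let $R_n(z)=P_n(z+1)/P_n(z)$, and let $\mathcal D$ be the complement of $\mathcal Z\cup(\mathcal Z-1)\cup\{-1,-\gamma,-\lambda\}$. By (13), locally uniformly on $\mathcal D$,
$$\frac{\phi_1}{nR_n}(1+o(1))-\frac{\phi_2R_n}{n}(1+o(1))\to-(1-c)(z+\lambda).$$
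So on any compact connected subset of $\mathcal D$, for large $n$, $|R_n|$ never equals $1$. Far to the left $|R_n|<1$, since $P_n$ has no zeros in $\Pi$. As $\mathcal D$ is connected, $|R_n|<1$ eventually on each of its compact subsets. Hence
$$nR_n(z)\to-\frac{(z+1)(z+\gamma)}{(1-c)(z+\lambda)}\qquad\text{locally uniformly on }\mathcal D. \tag{16}$$

Fix $z_0\in\mathbb C$. Apply the argument principle to (16) on small circles around $z_0-1,z_0-2,\dots$, until $\Pi$ is reached. For large $n$, the number of zeros of $P_n$ in any sufficiently small fixed disc around $z_0$ is therefore
$$\mu(z_0)=1_{\mathbb N}(z_0)+1_{\mathbb N+1-\gamma}(z_0)-1_{\mathbb N+1-\lambda}(z_0).$$
The inequality $\mu(1-\lambda)\ge0$ proves part (c).

### Step 4: proof of (a)

Suppose $\lambda=\gamma$. Then $\mu=1_{\mathbb N}$. By the maximum principle, $m$ is holomorphic off $\mathbb N$ and has at most simple poles on $\mathbb N$.

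By Step 1, this also applies to the function $m^*$ belonging to $x_0^*$. Put
$$g(z)=\phi_1(z)\,(m-m^*)(z+1).$$
The function $(z+1)(m-m^*)(z+1)$ is holomorphic for $\operatorname{Re}z<0$. So $g$ is holomorphic there, and $g(-\gamma)=0$. By (15), $g(z)=O(|z|^2)$ as $z\to-\infty$, and
$$g(z)=(1-c)(x_0-x_0^*)+\frac{\phi_2(z)}{\phi_1(z-1)}\,g(z-1).$$
Iterate this from $z=-\gamma$. The remainder tends to $0$ because $c<1$, so
$$0=(1-c)(x_0-x_0^*)\sum_{j\ge0}\frac{(\gamma-\alpha)_j(\gamma-\beta)_j}{(\gamma)_j\,j!}c^j.$$
By Euler's transformation, the series equals $(1-c)^{\alpha+\beta-\gamma}\,{}_2F_1(\alpha,\beta;\gamma;c)$, which is positive. Hence $x_0=x_0^*$.

It remains to find the limit of $y_n+n\gamma$. The weight has exponential moments, so by Markov's theorem $m$ is its Stieltjes transform. The polynomial $(p_n(x+1)-p_n(1-\gamma))/(x+\gamma)$ has inner product $1/a_n$ with $p_{n-1}$. So (11) becomes
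$$y_n+n\gamma=\nu\,(1-E_n(-\gamma)),\qquad E_n(z)=\frac{P_n(z+1)}{h_{n-1}}\sum_k\frac{P_{n-1}(k)w(k)}{z-k}.$$
On a small circle around $-\gamma$, Step 3 gives
$$E_n=R_n\,\frac{P_nP_{n-1}(m-m_{n-1})}{h_{n-1}}=R_n\,\frac{1+o(1)}{1-c}\to0.$$
Since $E_n$ is holomorphic inside the circle, $E_n(-\gamma)\to0$. This proves (a).

### Step 5: proof of (b)

The substitution $x=x'+1-\gamma$ carries the functionals of Step 2 to those with parameters $(\alpha-\gamma+1,\beta-\gamma+1,2-\gamma)$. By (1), $x_n=x_n'+\gamma-1$ and $y_n=y_n'+n(1-\gamma)$. So (b) is (a) for the new parameters. ∎
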